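\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\NS}{\mathsf{NSG}}

\begin{document}

\title[Harmonic components and swap-regret learning]{Decomposition of games: harmonic components and swap-regret learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{CMOP} split finite games into potential, harmonic and nonstrategic components, and \citet{APSV} embed this splitting in a parametric family. We determine all linear decompositions whose components have the equilibrium properties of the original one. The possible harmonic components are indexed by Markov generators, one for each player, and their union has nonempty interior among square bimatrix games. We then relate these components to learning without swap regret. In every finite game the Blum--Mansour dynamics preserve an explicit measure, in continuous time and also when strategies are sampled in discrete time. In continuous time they are Poincar\'e recurrent on every harmonic component. In every game with a unique correlated equilibrium, their exponential version converges if that equilibrium is pure, and otherwise fails to converge from almost every initial state.
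\end{abstract}

\maketitle

\section{Introduction}

Every finite game is the sum of a potential game, a harmonic game, and a game in which nobody can affect her own payoff \citep{CMOP}. The first two summands behave in opposite ways. A potential game has a pure equilibrium. A harmonic game has a completely mixed equilibrium and, ties aside, no pure one. \citet{APSV} noticed that the summands are disturbed by operations without strategic content, such as duplicating a strategy, and they restored coherence by means of two systems of weights, $\mu$ and $\gamma$. Their harmonic games have since become a reference model of conflict in the theory of learning. When $\gamma$ is constant, players who minimize external regret by regularized learning keep returning close to their starting point \citep{LMPPP}.

This leaves two questions. Do the weights $(\mu,\gamma)$ describe all the reasonable ways to split the space of games? And is cycling a weakness of external regret, which disappears when players minimize the more demanding swap regret? To see what is at stake, take rock--paper--scissors with a prize of $2$ and a penalty of $1$:
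\begin{equation}\label{eq:rps}
\begin{array}{r|c|c|c|}
\multicolumn{1}{r}{}&\multicolumn{1}{c}{\text{rock}}&\multicolumn{1}{c}{\text{paper}}&\multicolumn{1}{c}{\text{scissors}}\\ \cline{2-4}
\text{rock}&0,\,0&-1,\,2&2,\,-1\\ \cline{2-4}
\text{paper}&2,\,-1&0,\,0&-1,\,2\\ \cline{2-4}
\text{scissors}&-1,\,2&2,\,-1&0,\,0\\ \cline{2-4}
\end{array}
\end{equation}
This game is not harmonic for any $(\mu,\gamma)$ (Example~\ref{ex:rps}), yet it obeys a similar balance law. Give weight $1$ to a player's switch to the strategy that beats her current one, and weight $2$ to her other possible switch. At a tie, the weighted gains of each player add up to $2-2=0$. At any other profile they add up to $-3-4=-7$ for the winner and to $1+6=7$ for the loser. The total is always zero. The weight of a deviation depends here on the strategy that is abandoned as well as on the one that is adopted, so the weights of a player form the generator of a Markov chain. We call games with such a balance law \emph{$L$-harmonic}, where $L$ lists the generators.

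Our first result answers the first question (Theorem~\ref{th:classification}). Suppose that the space of games is split into two linear components, such that the games of the first have an ordinal potential and the games of the second have the two equilibrium properties of harmonic games. Then the first component is a space of $\gamma$-potential games and the second is a space of $L$-harmonic games. Every pair $(\gamma,L)$ occurs.

The second question concerns the dynamics. The only correlated equilibrium of \eqref{eq:rps} is its Nash equilibrium, so learning without swap regret drives the empirical distribution of play to that equilibrium. One might hope that the strategies converge too. We study the reduction of \citet{BM}, which is the standard way to avoid swap regret, and obtain the following.
\begin{enumerate}[(i)]
\item In every finite game the dynamics preserve a measure whose density is a product of spanning-tree polynomials. The invariance is exact even in discrete time, with sampled strategies and arbitrary step sizes (Theorem~\ref{th:invariance}).
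\item In every $L$-harmonic game the continuous-time dynamics are Poincar\'e recurrent, whichever steep regularizers are used (Theorem~\ref{th:recurrence}). This covers an open set of games around \eqref{eq:rps}. With exponential weights, no larger linear space of games is recurrent (Proposition~\ref{pr:maximal}).
\item In every game with a unique correlated equilibrium, play under exponential weights converges if the equilibrium is pure. Otherwise it fails to converge from almost every initial state (Theorem~\ref{th:unique}). This includes generic zero-sum games without a pure saddle point.
\end{enumerate}
The second question thus has a negative answer. We also show that one redundant strategy is enough to make these dynamics cycle in a common-interest game (Proposition~\ref{pr:potential}).

\subsection{Related literature}

Recurrence of regularized learning was proved for zero-sum games with an interior equilibrium by \citet{PS} and \citet{MPP}, for the harmonic games of \citet{CMOP} by \citet{LMP}, and for $(\mu,\gamma)$-harmonic games with constant $\gamma$ by \citet{LMPPP}. \citet{Laz} obtain linear rates for optimistic learning in the last class. \citet{Flokas} use volume preservation to show that mixed equilibria are not asymptotically stable. All these papers concern external regret. We borrow their plan, which combines an invariant volume with a constant of motion. Their volume argument does not carry over, because it requires that the growth of a player's scores not depend on her own strategy, and this fails for swap regret.

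Learning rules that play the stationary distribution of a matrix built from regrets go back to \citet{FV} and \citet{HM}; see also \citet{SL} and \citet{BM}. The identity in Lemma~\ref{le:energy} is the usual Blackwell condition for these rules \citep{CBL}. \citet{CP} and \citet{ADFFGS} use the Markov chain tree theorem to bound the movement of the stationary distribution. We use it to construct an invariant measure, which appears to be new.

The closest paper on day-to-day play is \citet{PPS}. They prove that in almost all symmetric zero-sum games, identically initialized no-swap-regret learners are near equilibrium in all but a vanishing fraction of rounds. They also point out that this can fail without symmetry. Theorem~\ref{th:unique} shows that, for the dynamics studied here, failure is the rule whenever the unique correlated equilibrium is not pure.

For a single game, the generators $L$ are a dual vector of the linear program that defines correlated equilibria. Such vectors and their stationary distributions were used by \citet{HS}, \citet{NM} and \citet{Myerson}. \citet{Nitzan} and \citet{Viossat10} study the \emph{tight} games, and Proposition~\ref{pr:tight} restates facts from this literature. What we add is that the games sharing one positive dual vector form a harmonic component, and that there are no other harmonic components. Lemma~\ref{le:P} is akin to the unique representability of graphic matroids \citep{BL}.

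\subsection{Structure of the paper}
Section~\ref{se:dec} classifies the decompositions. Section~\ref{se:learn} studies swap-regret learning. The proofs are collected in Appendix~\ref{app:proofs}.

\section{Games and decompositions}\label{se:dec}

\subsection{Notation and definitions}

There are $n\ge2$ players. Player $i$ has a finite set $S^i$ of at least two strategies, and $S=\prod_iS^i$. A game is a vector $g=(g^i)_i$ of real functions on $S$, and $\G$ is the linear space of games. A mixed profile $x=(x^i)_i$ is identified with the product distribution on $S$, and $v^i_a(x)=g^i(a,x^{-i})$ is the expected payoff of strategy $a$. The \emph{gain} from a deviation is
\[
\Delta^i_b(s)=g^i(b,s^{-i})-g^i(s).
\]
Let $E=\{(i,a,b):a,b\in S^i,\ a\ne b\}$. The \emph{regret vector} $r(s)\in\R^E$ of a profile $s$ has coordinates
\[
r^i_{ab}(s)=\mathbf 1\{s^i=a\}\,\Delta^i_b(s).
\]
We extend $r$ linearly to signed measures on $S$. For a mixed profile, this gives $r^i_{ab}(x)=x^i_a\bigl(v^i_b(x)-v^i_a(x)\bigr)$. A distribution $\sigma$ is a \emph{correlated equilibrium} if $r(\sigma)\le0$. The game is \emph{tight} if $r(\sigma)=0$ for all its correlated equilibria.

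\begin{definition}\label{de:classes}
Let $\mu^i:S^i\to(0,\infty)$ and $\gamma^i:S^{-i}\to(0,\infty)$ be given for every $i$. A game is
\begin{enumerate}[(a)]
\item \emph{nonstrategic} if all gains vanish; these games form the space $\NS$;
\item an \emph{ordinal potential} game \citep{MS} if there is $\Phi:S\to\R$ such that $\Delta^i_b(s)$ always has the sign ($+$, $-$ or $0$) of $\Phi(b,s^{-i})-\Phi(s)$;
\item \emph{$\gamma$-potential} if there is $\Phi$ with $\gamma^i(s^{-i})\Delta^i_b(s)=\Phi(b,s^{-i})-\Phi(s)$ for all $i,b,s$; these games form the space $\Pot_\gamma$;
\item \emph{$(\mu,\gamma)$-harmonic} if $\sum_i\sum_b\mu^i(b)\gamma^i(s^{-i})\Delta^i_b(s)=0$ for all $s$.
\end{enumerate}
We call $\gamma$ a \emph{product} if $\gamma^i(s^{-i})=\prod_{j\ne i}c^j(s^j)$ for some positive functions $c^j$.
\end{definition}

The classes (c) and (d) are those of \citet{APSV}.

\subsection{$L$-harmonic games}\label{suse:L}

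A \emph{rate system} is a vector $L\in(0,\infty)^E$. We read $L^i(a,b)$ as the rate at which a Markov chain on $S^i$ jumps from $a$ to $b$. Let $\pi^i$ be the stationary distribution of this chain, and $\pi=(\pi^i)_i$.

\begin{definition}
A game is \emph{$L$-harmonic} if
\begin{equation}\label{eq:L}
\langle L,r(s)\rangle=\sum_i\sum_{b\ne s^i}L^i(s^i,b)\,\Delta^i_b(s)=0\qquad\text{for all }s\in S.
\end{equation}
These games form a linear space $\Har_L$.
\end{definition}

When $\gamma$ is a product, dividing the equation in Definition~\ref{de:classes}(d) by $\prod_jc^j(s^j)$ shows that the $(\mu,\gamma)$-harmonic games form the space $\Har_L$ with
\begin{equation}\label{eq:rankone}
L^i(a,b)=\mu^i(b)/c^i(a).
\end{equation}

\begin{proposition}\label{pr:tight}
\begin{enumerate}[\upshape(a)]
\item The space $\Har_L$ has codimension $|S|-1$ in $\G$, and $\pi$ is a completely mixed equilibrium of each of its games.
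\item A game is $L$-harmonic for some $L$ if and only if it is tight.
\end{enumerate}
\end{proposition}

A game whose unique correlated equilibrium has full support is tight, since this distribution is then a completely mixed Nash equilibrium. The games with a unique correlated equilibrium form an open set \citep{Viossat08}, and for every $m$ there is a nonempty open set of tight $m\times m$ games \citep[see][]{Nitzan,Viossat10}. In contrast, the $m\times m$ games that are $(\mu,\gamma)$-harmonic with constant $\gamma$ form a null set when $m\ge3$. Indeed, they make up a family of subspaces of codimension $m^2-1$ that depends on only $2m-1$ parameters.

\begin{example}\label{ex:rps}
The game \eqref{eq:rps} is $L$-harmonic, hence tight. In a correlated equilibrium, each conditional belief of a player must therefore make her indifferent among all strategies, and only the uniform belief does so. Thus the uniform distribution is the unique correlated equilibrium. By the openness just quoted and continuity, all nearby games have a unique correlated equilibrium with full support, so they are tight too.

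Suppose that \eqref{eq:rps} were $(\mu,\gamma)$-harmonic. With two players $\gamma$ is always a product, so the game would be harmonic for the rates \eqref{eq:rankone}. Their stationary distribution is proportional to $\mu^ic^i$ and must be uniform, which makes the rates symmetric. At a tie the two possible gains are $2$ and $-1$. With symmetric rates, the sum of the left-hand side of \eqref{eq:L} over the three ties is then positive, a contradiction.
\end{example}

\subsection{All the decompositions}\label{suse:all}

We now keep only the qualitative properties of the original decomposition. No inner product is involved.

\begin{definition}
A pair $(\Pot,\Har)$ of linear subspaces of $\G$ is an \emph{admissible decomposition} if $\Pot+\Har=\G$, $\Pot\cap\Har=\NS$, and the following hold.
\begin{enumerate}
\item[(P)] Every game in $\Pot$ is an ordinal potential game.
\item[(H1)] If $s$ is a pure equilibrium of a game in $\Har$, then all gains at $s$ are zero.
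\item[(H2)] Every game in $\Har$ has a completely mixed equilibrium.
\end{enumerate}
\end{definition}

In (H2) the equilibrium may depend on the game. As usual, normalizing the payoffs turns an admissible decomposition into a direct sum with three terms, the third being $\NS$.

\begin{theorem}\label{th:classification}
The admissible decompositions are exactly the pairs $(\Pot_\gamma,\Har_L)$, where $\gamma$ and the rate system $L$ are arbitrary.
\end{theorem}

\citet{APSV} prove that $(\mu,\gamma)$-harmonic games have a completely mixed equilibrium when $\gamma$ is a product. This hypothesis turns out to be necessary.

\begin{corollary}\label{co:product}
Every $(\mu,\gamma)$-harmonic game has a completely mixed equilibrium if and only if $\gamma$ is a product.
\end{corollary}

\begin{remark}
The enlarged family still commutes with duplications, in the sense of \citet{APSV}. When a strategy is duplicated, split each rate into it between the two copies. Give both copies its outgoing rates and its values of $\gamma$, and put any positive rates between the copies. Duplication then maps each component into the corresponding new one, and commutation follows from uniqueness of the summands.
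\end{remark}

\section{Decompositions and swap-regret learning}\label{se:learn}

\subsection{The dynamics}

The \emph{state} is a vector $R\in\R^E$. Its coordinate $R^i_{ab}$ is the accumulated regret of player $i$ for having played $a$ instead of $b$. We call $R^i_a=(R^i_{ab})_{b\ne a}$ the \emph{row} of $a$.

\begin{definition}\label{de:rule}
A \emph{swap-regret rule} assigns to each $i$ and $a\in S^i$ a $C^2$ function $\psi^i_a$ on $\R^{S^i\setminus\{a\}}$. Its Hessian is positive definite, its partial derivatives are positive, and the range of its gradient contains a cube $(0,\varepsilon)^{S^i\setminus\{a\}}$. In state $R$, player $i$ computes the rates
\[
q^i(a,b)=\partial_b\psi^i_a(R^i_a)
\]
and plays their stationary distribution $x^i(R)$.
\end{definition}

\begin{example}
\citet{BM} attach a separate no-regret learner to each strategy $a$ and play the stationary distribution of the matrix formed by the learners' outputs. If learner $a$ follows the regularized leader with regularizer $h$, then
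\[
\psi^i_a(y)=\max_p\Bigl\{\sum_{b\ne a}p_by_b-h(p)\Bigr\},
\]
where $p$ ranges over the mixed strategies. Definition~\ref{de:rule} holds when $h$ is steep at the boundary and smooth with positive definite Hessian in the interior. This covers the entropy, the Tsallis entropies of order in $(0,1)$ and the log-barrier. The entropy with learning rate $\eta=\eta^i>0$ gives the \emph{exponential rule}
\begin{equation}\label{eq:exp}
\psi^i_a(y)=\frac1\eta\log\Bigl(1+\sum_{b\ne a}e^{\eta y_b}\Bigr),\qquad
q^i(a,b)=\frac{e^{\eta R^i_{ab}}}{1+\sum_{c\ne a}e^{\eta R^i_{ac}}}.
\end{equation}
The choice $\psi^i_a(y)=\sum_be^{\eta y_b}$ gives the rule of \citet{SL}.
\end{example}

In continuous time the state follows
\begin{equation}\label{eq:CT}\tag{CT}
\dot R_t=r\bigl(x(R_t)\bigr).
\end{equation}
The vector field is $C^1$ and bounded, so it generates a global flow. In discrete time the players draw their strategies independently and record the regrets that they actually incur:
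\begin{equation}\label{eq:DT}\tag{DT}
s_t\sim x(R_t),\qquad R_{t+1}=R_t+\lambda_t\,r(s_t).
\end{equation}
The steps $\lambda_t>0$ are deterministic. In both cases $x_t=x(R_t)$ denotes the \emph{play}. ``Almost every initial state'' refers to Lebesgue measure on $\R^E$.

\subsection{An invariant measure}\label{suse:inv}

Consider the spanning trees of $S^i$ with all edges directed toward the root $a$. Let $\tau^i_a(R)$ be the sum, over these trees, of the product of the rates $q^i$ on their edges. The Markov chain tree theorem \citep[see][]{AT} states that
\begin{equation}\label{eq:tree}
x^i_a=\frac{\tau^i_a}{Z^i},\qquad\text{where } Z^i=\sum_{a\in S^i}\tau^i_a.
\end{equation}
Put $\rho(R)=\prod_iZ^i(R)>0$.

\begin{theorem}\label{th:invariance}
For every finite game and every swap-regret rule, the measure $\rho(R)\,dR$ is invariant under the flow \eqref{eq:CT} and under every step of \eqref{eq:DT}.
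\end{theorem}

The density does not depend on the game or on the step size. The reason for its invariance is that playing $a$ changes only the row of $a$, whereas a tree rooted at $a$ uses no rate from that row.

\subsection{Recurrence}\label{suse:rec}

We say that \eqref{eq:CT} is \emph{recurrent} if, for almost every $R_0$, there are times $t_k\to\infty$ with $R_{t_k}\to R_0$.

\begin{theorem}\label{th:recurrence}
In every $L$-harmonic game and for every swap-regret rule, all trajectories of \eqref{eq:CT} are bounded and \eqref{eq:CT} is recurrent. Unless the game is nonstrategic, play fails to converge from almost every initial state.
\end{theorem}

The players do not need to know $L$. By Theorem~\ref{th:classification}, one and the same dynamics is therefore recurrent on the second component of every admissible decomposition. By Proposition~\ref{pr:tight}, it is recurrent in all tight games. The spaces $\Har_L$ cannot be enlarged.

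\begin{proposition}\label{pr:maximal}
Every linear space that strictly contains $\Har_L$ contains a game in which \eqref{eq:CT} with the exponential rule is not recurrent.
\end{proposition}

\subsection{Games with a unique correlated equilibrium}\label{suse:unique}

A unique correlated equilibrium is necessarily a Nash equilibrium $x^*$. If it does not have full support, the state can be unbounded and recurrence can fail. The invariant measure still decides whether play converges.

Define the \emph{occupation measure} $T_t=\int_0^tx_u\,du$ in continuous time and $T_t=\sum_{k<t}\lambda_k\delta_{s_k}$ in discrete time, where $\delta_s$ is the point mass at $s$. Let $\theta_t$ be its total mass. For $\varepsilon>0$, let $F_\varepsilon$ be the lower asymptotic density of the set of times at which $\|x_t-x^*\|_\infty\le\varepsilon$.

\begin{theorem}\label{th:unique}
Let the game have a unique correlated equilibrium $x^*$, and let the players use the exponential rule. Consider either \eqref{eq:CT}, or \eqref{eq:DT} with $\sum_t\lambda_t=\infty$ and $\sum_t\lambda_t^2<\infty$. In the second case all statements hold almost surely.
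\begin{enumerate}[\upshape(a)]
\item From every initial state, $T_t/\theta_t=x^*+O(1/\theta_t)$.
\item If $x^*$ is pure, then $x_t\to x^*$ from every initial state.
\item If $x^*$ is not pure, then from almost every initial state $x_t$ does not converge, and $\lim_{\varepsilon\downarrow0}F_\varepsilon=0$.
\end{enumerate}
\end{theorem}

The last assertion also rules out the weaker convergence of \citet{PPS}, under which $F_\varepsilon=1$ for every $\varepsilon$.

\begin{corollary}\label{co:zs}
Theorem~\ref{th:unique} applies to every two-player zero-sum game in which each player has a unique optimal strategy.
\end{corollary}

Optimal strategies are unique for generic payoff matrices \citep{BKS}. Part of the argument needs no assumption on the game.

\begin{proposition}\label{pr:slow}
Let $x^*$ be a non-pure Nash equilibrium of any finite game. Under \eqref{eq:CT} with the exponential rule, $\int_0^\infty\|x_t-x^*\|\,dt=\infty$ from almost every initial state.
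\end{proposition}

\subsection{Potential games with redundant strategies}\label{suse:pot}

One might expect convergence on the other component of the decomposition. Consider the game in which both players receive the payoff
\begin{equation}\label{eq:common}
\begin{array}{r|c|c|}
\multicolumn{1}{r}{}&\multicolumn{1}{c}{1}&\multicolumn{1}{c}{2}\\ \cline{2-3}
1&1&-1\\ \cline{2-3}
2&2&-2\\ \cline{2-3}
3&-4&4\\ \cline{2-3}
\end{array}
\end{equation}
The first row is redundant: it is the mixture of the other two with weights $5/6$ and $1/6$.

\begin{proposition}\label{pr:potential}
In the game \eqref{eq:common}, under \eqref{eq:CT} with the exponential rule, there is a nonempty open set of initial states from which play is periodic and bounded away from the set of Nash equilibria. If the first row is deleted, there is no nonconstant periodic trajectory.
\end{proposition}

\begin{remark}
We do not claim that every individual recurrent game is tight. For games with several correlated equilibria that are not tight, we do not know whether play can converge to a non-pure equilibrium from a set of positive measure. Proposition~\ref{pr:slow} only says that such convergence must be slow. Finally, statements about almost every initial state say nothing about a particular one, such as $R_0=0$.
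\end{remark}

\appendix

\section{Proofs}\label{app:proofs}

An \emph{$i$-line} is a set $\{(a,z):a\in S^i\}$ with $z\in S^{-i}$. Two distinct profiles are \emph{adjacent} if they lie on a common line. We use three elementary facts.

\begin{enumerate}[(F1)]
\item Positive rates $K$ on a finite set define the generator $(K\phi)(a)=\sum_bK(a,b)(\phi(b)-\phi(a))$. Its kernel consists of the constants. Its range consists of the functions with mean zero under the stationary distribution. The same holds for any irreducible chain.
\item (Stiemke's lemma.) A subspace of $\R^d$ that contains no nonzero nonpositive vector is orthogonal to some vector whose coordinates are all positive.
\item For every $s$, the lines that avoid $s$ connect $S\setminus\{s\}$. Indeed, $S\setminus\{s\}$ is the union of the sets $\{t:t^j=b\}$ with $b\ne s^j$. Each of them is connected by such lines, two of them with different $j$ intersect, and $n\ge2$.
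\end{enumerate}

\subsection*{Proofs of Section~\ref{suse:L}}

Write $D_Lg(s)=\langle L,r(s)\rangle$. By (F1), applied on each line, $D_Lg$ has $\pi$-mean zero for every game $g$.

\begin{proof}[Proof of Proposition~\ref{pr:tight}]
(a) On common-interest games $(\Phi,\dots,\Phi)$, the map $D_L$ is the generator of an irreducible chain on $S$. Its range is therefore the whole space of functions with $\pi$-mean zero, and its kernel $\Har_L$ has codimension $|S|-1$.

Let $g\in\Har_L$, fix $i$, and average \eqref{eq:L} over $s^{-i}$ with respect to $\pi^{-i}$. The terms of the players $j\ne i$ vanish by (F1). What remains is $L^iv^i(\pi)=0$, so $v^i(\pi)$ is a constant vector.

(b) If $g\in\Har_L$ and $r(\sigma)\le0$, then $\langle L,r(\sigma)\rangle=0$ forces $r(\sigma)=0$.

Conversely, let $g$ be tight and let $C=\{r(\sigma):\sigma\ge0\}+\R^E_+$. This polyhedral cone contains no negative unit vector. For each $e\in E$, separation gives a vector that has nonnegative inner product with all of $C$ and a positive coordinate $e$. The sum $L$ of these vectors is a rate system with $D_Lg\ge0$. Since $D_Lg$ has $\pi$-mean zero, it vanishes.
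\end{proof}

\subsection*{Proofs of Section~\ref{suse:all}}

We bound the sizes of the two components separately and identify the cases of equality. Note that $\dim(\Pot_\gamma/\NS)=|S|-1$, because every $\Phi$ is the potential of the game $(\Phi/\gamma^i)_i$.

\begin{lemma}\label{le:P}
Let $\Pot\supset\NS$ be a linear space that satisfies \textup{(P)}. Then $\dim(\Pot/\NS)\le|S|-1$, and equality implies $\Pot=\Pot_\gamma$ for some $\gamma$.
\end{lemma}

\begin{proof}
Take a spanning tree of the adjacency graph. If the gains of $g\in\Pot$ vanish on its $|S|-1$ edges, then an ordinal potential of $g$ is constant, so $g\in\NS$. This proves the bound. In case of equality, the gains on the edges of any spanning tree can be prescribed freely.

Assume equality and fix $s$. By (F3), some spanning tree has $s$ as a leaf. Choose $g_s\in\Pot$ with gain $1$ on the tree edge into $s$ and gain $0$ on the other tree edges. An ordinal potential of $g_s$ is constant off $s$ and larger at $s$. Hence the gains of $g_s$ vanish between profiles other than $s$, and its gain $p(t,s)$ from any adjacent $t$ to $s$ is positive.

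The $|S|$ games $g_s$ are linearly dependent modulo $\NS$, say $\sum_s\alpha_sg_s\in\NS$ with $\alpha\ne0$. Evaluating the gain from $t$ to $s$ gives $\alpha_sp(t,s)=\alpha_tp(s,t)$. By connectedness, all $\alpha_s$ are nonzero and have the same sign. Replacing $g_s$ by $|\alpha_s|g_s$, we may assume that $p$ is symmetric.

If $s,t,t'$ are distinct profiles on one line, the gain of $g_s$ from $t$ to $t'$ is zero, so $p(t,s)=p(t',s)$. Together with symmetry, this shows that $p$ is constant on each line. Call its value on the $i$-line through $s$ the number $1/\gamma^i(s^{-i})$. Then $g_s$ is $\gamma$-potential, with the indicator of $s$ as potential. Thus $\Pot\supset\Pot_\gamma$, and the dimensions agree.
\end{proof}

\begin{lemma}\label{le:H}
Let $\Har$ be a linear space that satisfies \textup{(H1)}. Then $\Har$ has codimension at least $|S|-1$. If equality holds and $\Har$ also satisfies \textup{(H2)}, then $\Har=\Har_L$ for some $L$.
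\end{lemma}

\begin{proof}
\emph{Step 1: a balance law at each profile.} Fix $s$. As $g$ ranges over $\Har$, the vectors of gains at $s$ form a subspace, which by (H1) contains no nonzero nonpositive vector. By (F2) there are weights $\kappa^i(s,b)>0$ such that
\[
Dg(s):=\sum_i\sum_{b\ne s^i}\kappa^i(s,b)\,\Delta^i_b(s)=0\qquad\text{for all }g\in\Har.
\]
On common-interest games, $D$ is the generator of an irreducible chain on $S$, with stationary distribution $\nu>0$. Hence $D$ has rank at least $|S|-1$, which proves the bound.

Assume equality. Then $\Har=\ker D$, and the range of $D$ consists of the functions with $\nu$-mean zero. After multiplying $\kappa^i(s,b)$ by $\nu(s)$, we may assume that it consists of the functions with sum zero.

For $z\in S^{-i}$, let $K^i_z$ be the generator on $S^i$ with rates $\kappa^i((a,z),b)$, so that
\[
Dg(s)=\sum_i\bigl(K^i_{s^{-i}}\,g^i(\cdot,s^{-i})\bigr)(s^i).
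\]
Apply $D$ to a game in which only player $i$ has nonzero payoffs, and only on one $i$-line. This shows that the values of $K^i_z$ have sum zero. By (F1), $K^i_z$ is an isomorphism from $\R^{S^i}$ modulo constants onto the vectors with sum zero.

\emph{Step 2: the generators of a player are proportional.} Let $j\ne i$, let $z,z'\in S^{-i}$ differ only in coordinate $j$, and let $u\in\R^{S^i}$ be nonzero with sum zero. Define $f(a,z)=u_a$, $f(a,z')=-u_a$, and $f=0$ elsewhere. Then $f$ has sum zero on every $i$-line and on every $j$-line.

By Step 1 we can choose $g^i$ and $g^j$, line by line, so that player $i$ contributes $f$ to $Dg$ and player $j$ contributes $-f$. We take $g^i=0$ off the lines of $z$ and $z'$, and we give the remaining players payoff zero. The resulting \emph{elementary game} lies in $\Har$.

Let $x$ be a completely mixed equilibrium of any game in which player $i$ has this payoff function. Her indifference reads
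\begin{equation}\label{eq:indiff}
x^j(z^j)\,(K^i_z)^{-1}u=x^j(z'^j)\,(K^i_{z'})^{-1}u\qquad\text{modulo constants}.
\end{equation}
By (H2), such an $x$ exists for every $u$. So every nonzero vector with sum zero is an eigenvector of $K^i_{z'}(K^i_z)^{-1}$ with a positive eigenvalue, and this map is a positive multiple of the identity. It follows that $K^i_z=k^i(z)K^i$ for a fixed generator $K^i$ and a positive function $k^i$. Now \eqref{eq:indiff} becomes
\begin{equation}\label{eq:ratio}
\frac{k^i(z')}{k^i(z)}=\frac{x^j(z'^j)}{x^j(z^j)}.
\end{equation}

\emph{Step 3: the factors are products.} Fix $j$ and $b\ne b'$ in $S^j$. We claim that the left-hand side of \eqref{eq:ratio} has the same value for all $i\ne j$ and all $z,z'$ with $z^j=b$ and $z'^j=b'$. For $n=2$ there is nothing to prove.

For $n\ge3$, take two distinct players $i,i'\ne j$. Add an elementary game for $(i,j)$ to one for $(i',j)$, both built on $b,b'$, with the other coordinates chosen arbitrarily in each. In the sum, $i$ and $i'$ keep their payoff functions. The sum lies in $\Har$, so it has a completely mixed equilibrium $x$, and by \eqref{eq:ratio} both ratios equal $x^j(b')/x^j(b)$. The claim follows.

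The ratios therefore have the form $c^j(b')/c^j(b)$. After rescaling $K^i$, we get $k^i(z)=\prod_{j\ne i}c^j(z^j)$. Dividing $Dg(s)$ by $\prod_jc^j(s^j)$ shows that $\Har=\Har_L$ with $L^i(a,b)=K^i(a,b)/c^i(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:classification}]
In an admissible decomposition, $\dim(\Pot/\NS)$ equals the codimension of $\Har$. Equality must then hold in both Lemma~\ref{le:P} and Lemma~\ref{le:H}, so the pair has the stated form.

Conversely, $\Pot_\gamma$ satisfies (P). The space $\Har_L$ satisfies (H1) because $L$ is positive, and (H2) by Proposition~\ref{pr:tight}. Let $g\in\Pot_\gamma\cap\Har_L$ have potential $\Phi$. A maximizer of $\Phi$ is a pure equilibrium, so by (H1) all adjacent profiles are maximizers too. Hence $\Phi$ is constant and $g\in\NS$. Counting dimensions gives $\Pot_\gamma+\Har_L=\G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:product}]
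Sufficiency follows from \eqref{eq:rankone}. For necessity, observe that the $(\mu,\gamma)$-harmonic games form the kernel of the map $D$ given by
\[
K^i_z(a,b)=\gamma^i(z)\,\mu^i(a)\,\mu^i(b)\prod_{j\ne i}\mu^j(z^j).
\]
These rates are symmetric, so the values of $D$ have sum zero, and Steps 2 and 3 above apply. They give $\gamma^i(z)=w^i\prod_{j\ne i}\bigl(c^j/\mu^j\bigr)(z^j)$ with constants $w^i>0$. The constants can be absorbed into the factors, because the system $\sum_{j\ne i}y_j=\log w^i$ is solvable for $n\ge2$.
\end{proof}

\subsection*{Proofs of Section~\ref{suse:inv}}

\begin{proof}[Proof of Theorem~\ref{th:invariance}]
For $s\in S$, put $w_s(R)=\prod_i\tau^i_{s^i}(R)$. By \eqref{eq:tree}, the probability of $s$ under $x(R)$ is $w_s(R)/\rho(R)$.

A tree directed toward $a$ has no edge leaving $a$, so $\tau^i_a$ does not depend on the row $R^i_a$. Nor does it depend on the rows of other players. Hence $w_s$ does not depend on any of the rows $R^1_{s^1},\dots,R^n_{s^n}$. These are the only rows in which $r(s)$ can be nonzero. Therefore
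\begin{equation}\label{eq:key}
w_s\bigl(R+\lambda r(s)\bigr)=w_s(R)\qquad\text{for all }R\in\R^E,\ \lambda\in\R.
\end{equation}
In continuous time, \eqref{eq:key} gives
\[
\operatorname{div}\bigl(\rho\cdot r(x(\cdot))\bigr)=\operatorname{div}\sum_sw_s\,r(s)=\sum_s\langle\nabla w_s,r(s)\rangle=0,
\]
and Liouville's formula yields the invariance. In discrete time, for every measurable $\phi\ge0$, a translation and \eqref{eq:key} give
\begin{align*}
\int\mathbb E\bigl[\phi(R_{t+1})\mid R_t=R\bigr]\rho(R)\,dR
&=\sum_s\int\phi\bigl(R+\lambda_tr(s)\bigr)w_s(R)\,dR\\
&=\sum_s\int\phi(R)\,w_s(R)\,dR=\int\phi\,\rho\,dR.\qedhere
\end{align*}
\end{proof}

\subsection*{Proofs of Section~\ref{suse:rec}}

Let $\Psi(R)=\sum_i\sum_a\psi^i_a(R^i_a)$.

\begin{lemma}\label{le:energy}
In every game and every state, $\langle\nabla\Psi(R),r(x(R))\rangle=0$.
\end{lemma}

\begin{proof}
The contribution of player $i$ is $\sum_ax^i_a\sum_bq^i(a,b)(v^i_b-v^i_a)$. It vanishes by (F1), since $x^i$ is stationary for $q^i$.
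\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:recurrence}]
Multiplying $L$ by a small positive constant does not change $\Har_L$. We may thus assume that each row $L^i(a,\cdot)$ lies in the range of $\nabla\psi^i_a$. The function
\[
W(R)=\Psi(R)-\langle L,R\rangle
\]
is then strictly convex and has a critical point, so its sublevel sets are compact. By Lemma~\ref{le:energy} and \eqref{eq:L}, $W$ is constant along \eqref{eq:CT}. Hence all trajectories are bounded, and each sublevel set is an invariant set of finite measure for $\rho\,dR$. Poincar\'e's theorem states that a measure-preserving flow on a compact metric space of finite measure is recurrent at almost every point. By Theorem~\ref{th:invariance}, and since $\rho>0$, \eqref{eq:CT} is recurrent.

If $R_0$ is a recurrent point and $x_t$ converges, the limit is $x_0$. Then $r(x_0)=0$, since otherwise $R_t$ would be unbounded. If the game is not nonstrategic, the equation $r(x)=0$ defines a null set of mixed profiles, being a nontrivial polynomial condition.

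It remains to note that $R\mapsto x(R)$ is a submersion, so that this null set has a null preimage. The map $R\mapsto q$ is a local diffeomorphism because the Hessians are positive definite. The map $q\mapsto x$ is a submersion because multiplying each row $q^i(a,\cdot)$ by $\alpha_a$ makes the stationary distribution proportional to $(x^i_a/\alpha_a)_a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:maximal}]
Let $g\notin\Har_L$. We first find a game in $g+\Har_L$ with a strict equilibrium. The function $D_Lg$ is nonzero with $\pi$-mean zero, so $D_Lg(s)<0$ for some $s$. Let $g'$ give every player a constant $c>0$ at $s$ and zero elsewhere, with $c$ chosen so that $D_Lg'(s)=D_Lg(s)$. Then $f=D_L(g-g')$ has $\pi$-mean zero and vanishes at $s$.

By (F3), $f$ is a sum of functions of $\pi$-mean zero, each supported on one line that avoids $s$. By (F1), it follows that $f=D_Lk$ for a game $k$ in which each $k^i$ vanishes on the $i$-line through $s$. The game $g'+k$ lies in $g+\Har_L$, and $s$ is a strict equilibrium of it.

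We now show that a strict equilibrium $s$ prevents recurrence. Choose $\varepsilon\in(0,1)$ so that each $s^i$ is a best reply by a fixed positive margin whenever $x^j_{s^j}\ge1-\varepsilon$ for all $j$. Put
\[
o^i=\sum_{b\ne s^i}q^i(s^i,b),\qquad \iota^i=\min_{a\ne s^i}q^i(a,s^i).
\]
Stationarity gives $1-x^i_{s^i}\le o^i/\iota^i$. Consider the nonempty open set of states where $o^i<\varepsilon\iota^i$ for all $i$. On this set, all entries of the row of $s^i$ decrease at a rate bounded away from zero, so $o^i$ decreases. In any other row, the entry $R^i_{as^i}$ increases, and no entry increases faster, so by \eqref{eq:exp} $\iota^i$ does not decrease. The set is therefore forward invariant, and every trajectory in it escapes to infinity.
\end{proof}

\subsection*{Proofs of Section~\ref{suse:unique}}

Throughout this part the rule is exponential. Its rates are at most $1$, so $\rho$ is bounded. The logarithms of the rates are Lipschitz in $R$, and by \eqref{eq:tree} so is $x(R)$. In both dynamics,
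\begin{equation}\label{eq:occupation}
R_t=R_0+r(T_t).
\end{equation}
The next lemma replaces recurrence when the state drifts to infinity along a ray.

\begin{lemma}\label{le:moving}
Let $x^*$ be a non-pure Nash equilibrium of any game, and consider \eqref{eq:CT} or \eqref{eq:DT}. From almost every initial state, almost surely, the following implication holds: if $R_t-\theta_tr(x^*)$ stays bounded, then $\lim_{\varepsilon\downarrow0}F_\varepsilon=0$.
\end{lemma}

\begin{proof}
Choose $i$ and $a$ with $p=x^{*i}_a\in(0,1)$, and let $\varepsilon\le\min(p,1-p)/2$. For an integer $k\ge1$, define
\[
B_t=\{R:\|R-\theta_tr(x^*)\|_\infty\le k\},\qquad
A_t=\{R\in B_t:|x^i_a(R)-p|\le\varepsilon\}.
\]
We claim that $A_t$ has Lebesgue measure at most $C\varepsilon$, where $C$ depends on $k$ but not on $t$ or $\varepsilon$.

Add the same number $y$ to all entries of the row $R^i_a$. By \eqref{eq:exp}, the rates $q^i(a,\cdot)$ are multiplied by a common factor. The weight $\tau^i_a$ does not change. Every other $\tau^i_b$ is multiplied by that factor, because a tree rooted at $b\ne a$ has exactly one edge leaving $a$. Therefore
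\[
\frac{d}{dy}\log\frac{x^i_a}{1-x^i_a}=-\frac{\eta}{1+\sum_{c\ne a}e^{\eta R^i_{ac}}}.
\]
Since $r(x^*)\le0$, all coordinates are at most $k$ on $B_t$. On $B_t$, this derivative is thus at most $-\eta/(|S^i|e^{\eta k})$. Every line in the chosen direction meets the cube $B_t$ in a segment, and so it meets $A_t$ in a set of length $O(\varepsilon)$. The claim follows from Fubini's theorem.

Let $M$ be the $\sigma$-finite measure on trajectories obtained by drawing $R_0$ from $\rho\,dR$ and running the dynamics. Let $\Omega_k$ be the event that $R_t\in B_t$ for all $t$. By Theorem~\ref{th:invariance}, $R_t$ has law $\rho\,dR$ under $M$. Since $\rho$ is bounded, for every $t$ we have
\[
M\bigl(\Omega_k\cap\{\|x_t-x^*\|_\infty\le\varepsilon\}\bigr)\le\int_{A_t}\rho\,dR\le C'\varepsilon.
\]
Averaging over time and applying Fatou's lemma gives $\int_{\Omega_k}F_\varepsilon\,dM\le C'\varepsilon$. As $F_\varepsilon$ is monotone in $\varepsilon$, its limit is zero $M$-almost everywhere on $\Omega_k$. Take the union over $k$ and recall that $\rho>0$.
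\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
(a) We first show that the coordinates of $R_t$ are bounded above. By \eqref{eq:exp}, $\Psi(R)$ is at least as large as every coordinate of $R$. In continuous time $\Psi$ is constant, by Lemma~\ref{le:energy}. In discrete time, the gradient and the Hessian of $\Psi$ are bounded, and
\[
\Psi(R_{t+1})\le\Psi(R_t)+\lambda_t\langle\nabla\Psi(R_t),r(s_t)\rangle+C\lambda_t^2.
\]
By Lemma~\ref{le:energy}, the middle terms are the increments of a martingale that is bounded in $L^2$. Hence $\sup_t\Psi(R_t)<\infty$ almost surely. In either case, \eqref{eq:occupation} gives a finite number $C_0\ge0$, depending on the trajectory, such that every coordinate of $r(T_t)$ is at most $C_0$.

The vector $u=T_t-\theta_tx^*$ therefore belongs to the polyhedron defined by
\[
\sum_su(s)=0,\qquad u(s)\ge0\ \text{ if }x^*(s)=0,\qquad r_e(u)\le C_0\ \text{ if }r_e(x^*)=0.
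\]
If $u'$ were a nonzero recession direction of this polyhedron, then $x^*+\alpha u'$ would be a second correlated equilibrium for small $\alpha>0$. The polyhedron is thus bounded, and
\begin{equation}\label{eq:bounded}
\sup_t\|T_t-\theta_tx^*\|<\infty.
\end{equation}
This proves (a).

In discrete time, the martingale $\sum_t\lambda_t(\delta_{s_t}-x_t)$ converges almost surely. So \eqref{eq:bounded} remains true when $T_t$ is replaced by $\sum_{k<t}\lambda_kx_k$. In both dynamics, it follows that $x^*$ is the only possible limit of $x_t$.

(b) Let $x^*=\delta_{s^*}$ and $d_t=1-x_t(s^*)\ge0$. By the above, $\int_0^\infty d_t\,dt<\infty$ in continuous time and $\sum_t\lambda_td_t<\infty$ in discrete time. In the first case $d_t$ is Lipschitz in $t$. In the second, $|d_{t+1}-d_t|\le C\lambda_t$, with $\lambda_t\to0$ and $\sum_t\lambda_t=\infty$. If $d_t$ exceeded a positive constant at arbitrarily late times, infinitely many disjoint time intervals would each contribute a fixed amount to the integral or sum. Hence $d_t\to0$.

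(c) By \eqref{eq:occupation} and \eqref{eq:bounded}, $R_t-\theta_tr(x^*)$ is bounded. Lemma~\ref{le:moving} gives $\lim_{\varepsilon\downarrow0}F_\varepsilon=0$ from almost every initial state. This excludes convergence to $x^*$, and no other limit is possible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:zs}]
The argument is that of \citet{Forges}. In a correlated equilibrium, the payoff of a player conditional on any recommendation that occurs is at least her value, since she could switch to her optimal strategy. The game is zero-sum, so equality holds for both players and all such recommendations. Each conditional belief of a player then holds her best reply down to her value, so it is the unique optimal strategy of the opponent. Hence the correlated equilibrium is the product of the two optimal strategies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:slow}]
If the integral is finite, then $R_t-t\,r(x^*)$ is bounded and $F_\varepsilon=1$ for every $\varepsilon>0$. By Lemma~\ref{le:moving}, this happens only on a null set of initial states.
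\end{proof}

\subsection*{Proofs of Section~\ref{suse:pot}}

\begin{proof}[Proof of Proposition~\ref{pr:potential}]
The common payoff is $u^1_au^2_b$, with $u^1=(1,2,-4)$ and $u^2=(1,-1)$. On the state space of player $i$, define a function and a vector field by
\[
f_i=\langle u^i,x^i\rangle,\qquad U^i_{ab}=x^i_a(u^i_b-u^i_a).
\]
Then \eqref{eq:CT} reads $\dot R^1=f_2U^1$ and $\dot R^2=f_1U^2$. We write $U^if_i$ for the derivative of $f_i$ along $U^i$.

Complete the rates of player $i$ to a stochastic matrix $Q$ by filling in the diagonal. Under \eqref{eq:exp}, states correspond bijectively to positive stochastic matrices, and $U^i$ becomes
\begin{equation}\label{eq:Q}
Q'_{ab}=\eta\,x^i_a\,Q_{ab}\bigl(u^i_b-(Qu^i)_a\bigr).
\end{equation}
For a player with two strategies, $x^i_1/x^i_2=Q_{21}/Q_{12}$. The derivative of $\log(x^i_1/x^i_2)$ along $U^i$ is then
\[
\eta\,(u^i_1-u^i_2)\,(x^i_1Q_{11}+x^i_2Q_{22}),
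\]
so $U^if_i>0$. In the game without the first row, the expected payoff $f_1f_2$ has time derivative $f_2^2\,U^1f_1+f_1^2\,U^2f_2$. This is positive except at rest points, which proves the second assertion.

For player 1 in the full game, \eqref{eq:Q} and $f_1$ extend smoothly to irreducible stochastic matrices. Consider
\[
Q(p)=\begin{pmatrix}1-p&p&0\\0&0&1\\1&0&0\end{pmatrix}.
\]
Its stationary distribution is proportional to $(1,p,p)$, so $f_1=(1-2p)/(1+2p)$. The field \eqref{eq:Q} is tangent to this family, with $p'=\eta\,x^1_1p(1-p)$. At $p=1/2$ we obtain $f_1=0$ and $U^1f_1=-\eta/8<0$.

The positive stochastic matrices in a small ball around $Q(1/2)$ form a convex set. On this set $U^1f_1<0$, and $f_1$ takes both signs. So there is a state $\hat R^1$ with $f_1=0$ and $U^1f_1<0$. For player 2, the state $\hat R^2=0$ has $f_2=0$ and $U^2f_2>0$.

Let $\varphi^i$ be the flow of $U^i$. The solution of \eqref{eq:CT} starting from $R$ is $R^i_t=\varphi^i_{y_i(t)}(R^i)$, where $y(0)=0$ and
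\[
\dot y_1=f_2\bigl(\varphi^2_{y_2}(R^2)\bigr),\qquad \dot y_2=f_1\bigl(\varphi^1_{y_1}(R^1)\bigr).
\]
This planar system is Hamiltonian, with
\[
H_R(y)=\int_0^{y_2}f_2\bigl(\varphi^2_\xi(R^2)\bigr)\,d\xi-\int_0^{y_1}f_1\bigl(\varphi^1_\xi(R^1)\bigr)\,d\xi.
\]
For $R=\hat R$, the function $H_R$ has a nondegenerate minimum at $0$. Hence there is a disc around $0$ such that, for all $R$ near $\hat R$, the Hessian of $H_R$ is positive definite on the disc and $H_R>0=H_R(0)$ on its boundary.

If moreover $(f_1,f_2)\ne(0,0)$ at $R$, the level set through $0$ is a closed curve without critical points. The trajectory is then periodic, and $(f_1,f_2)$ never vanishes along it. Such states $R$ form a nonempty open set. Play along the orbit is completely mixed, and a completely mixed equilibrium requires $f_1=f_2=0$. By compactness, the orbit is bounded away from the set of equilibria.
\end{proof}

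\section{List of symbols}

\begin{center}
\begin{tabular}{ll}
$\Delta^i_b(s)$ & gain of player $i$ from switching to $b$ at $s$\\
$E$ & set of triples $(i,a,b)$ with $a\ne b$\\
$F_\varepsilon$ & lower density of the times spent within $\varepsilon$ of $x^*$\\
$\G$, $\NS$ & space of games, space of nonstrategic games\\
$\Har_L$, $\Pot_\gamma$ & $L$-harmonic games, $\gamma$-potential games\\
$L$, $\pi$ & rate system and its stationary profile\\
$q$, $x(R)$ & rates and mixed profile in state $R$\\
$r(s)$, $R$ & regret vector of $s$, accumulated regrets\\
$T_t$, $\theta_t$ & occupation measure and its mass\\
$\eta$, $\lambda_t$ & learning rate, step size\\
$\tau^i_a$, $Z^i$, $\rho$ & tree weights, their sum, invariant density\\
$\psi^i_a$, $\Psi$ & functions defining a swap-regret rule, and their sum
\end{tabular}
\end{center}

\end{document}
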